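\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}

\title{A short proof of the hyperplane restriction theorem over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caviglia proved that the linear forms of a standard graded algebra $R$ which violate Green's hyperplane restriction bound in degree $d$ lie in finitely many proper linear subspaces. We give a short proof by induction on $\dim R_d$, using only linear algebra and one elementary inequality between binomial coefficients. The proof does not assume Green's theorem and is the same over every field. It also shows that $\dim R_d$ subspaces suffice, a number that cannot be lowered in general. As an application we obtain the Eakin-Sathaye theorem over large enough finite residue fields.
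\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a standard graded algebra over a field $K$ and let $d$ be a positive integer. When $K$ is infinite, Green's theorem \cite{Gr1} bounds the dimension of $(R/lR)_d$, for a general linear form $l$, by an explicit function of the dimension of $R_d$. In applications one often has to take $l$ from a special family, such as the products of linear forms in a Segre ring or the points of a curve, and then a statement about general forms gives no information. Caviglia \cite{Ca2} overcame this difficulty by proving that the forms which violate Green's bound are contained in a finite union of proper linear subspaces of $R_1$. A recent use of his theorem can be found in \cite{Wa}.

The purpose of this paper is to give a short and self-contained proof of Caviglia's theorem. Among the forms that violate the bound, choose one, say $x$, for which $xR_{d-1}$ has the largest dimension. We show that every form violating the bound for $R$ in degree $d$ also violates it either for $R/xR$ in degree $d$ or for $R/(0:x)$ in degree $d-1$. The dimensions of these two graded components add up to $\dim R_d$, so the theorem follows by induction on this number. The argument is carried out in Theorem \ref{main}. It involves no general forms, irreducible varieties or Gr\"obner bases.

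The same induction counts the subspaces: at most $\dim R_d$ are needed. This gives the theorem content over finite fields, where the qualitative statement holds trivially. We also check, in Theorem \ref{alldegrees}, that one finite family of subspaces serves for all degrees at once.

In the second section we turn to reductions of ideals. Following the method of \cite{Ca1} and \cite{Ca2}, we derive a form of the Eakin-Sathaye theorem \cite{ES} in which the generators of the reduction are taken from a prescribed set and the residue field may be finite.

\section{The Hyperplane Restriction Theorem}

Throughout, $K$ is an arbitrary field and dimensions are taken over $K$. A standard graded algebra is a quotient of $K[X_1,\dots,X_n]$ by a proper homogeneous ideal. We put $\binom mj=0$ whenever $m<j$. In particular $\binom{-1}{0}=0$, and Pascal's rule $\binom mj=\binom{m-1}{j}+\binom{m-1}{j-1}$ holds for all integers $m$ and all $j\geq 1$.

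For $d\geq 1$, each integer $c\geq 0$ has a unique $d$-th \emph{Macaulay representation}
\[
c=\sum_{j=1}^d\binom{k_j}{j},\qquad k_d>\dots>k_1\geq 0,
\]
and a larger integer has a lexicographically larger sequence of coefficients $(k_d,\dots,k_1)$; see \cite[Lemmas 4.2.6 and 4.2.7]{BH}. These two facts are all that the proof of Theorem \ref{main} takes from the literature. We set
\[
c_{\langle d\rangle}=\sum_{j=1}^d\binom{k_j-1}{j}
\qquad\text{and}\qquad
\partial_d(c)=c-c_{\langle d\rangle}=\sum_{j=1}^d\binom{k_j-1}{j-1}.
\]
The indices with $k_j<j$ are the lowest ones, and they contribute zero to all three sums. We may therefore omit them, and regard any sum $\sum_{j=\delta}^d\binom{k_j}{j}$ with $k_d>\dots>k_\delta\geq\delta\geq 1$ as a Macaulay representation.

Caviglia's result \cite{Ca2} is the following.

\begin{theorem*}[Hyperplane Restriction]
Let $R$ be a standard graded algebra over a field $K$ and let $d\geq 1$. Every linear form $l$ outside a certain finite union of proper linear subspaces of $R_1$ satisfies
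\begin{equation}\label{green}
\dim (R/lR)_d\leq(\dim R_d)_{\langle d\rangle}.
\end{equation}
\end{theorem*}

Green's proof of \eqref{green} for a general form (\cite{Gr1}, see also \cite[Section 4.2]{BH}) is an induction through quotients and colon ideals. It uses two general linear forms and lets them exchange roles. Caviglia isolates the properties of a sequence of forms that make this induction work, stating them in terms of iterated sums and colons. He verifies them for general points of an irreducible variety by a Gr\"obner basis argument over a function field, and applies the result to a component of the locus where \eqref{green} fails. In characteristic zero there is also a proof of Green's theorem by generic initial ideals \cite{Gr2}.

We keep two ideas of Green: the passage to a quotient and a colon, and the numerical step, which is Lemma \ref{numerical} below in contrapositive form. The new ingredient is the extremal choice of the first form. Once that form is fixed, both uses of the inductive hypothesis concern the second form, so the two never have to be exchanged. A close combinatorial relative of our argument is the proof of Macaulay's theorem by \'Abrego, Fern\'andez-Merchant and Llano \cite{AFL}, which splits a set of monomials according to divisibility by a variable. They establish, by a longer argument, that the hypothesis of Lemma \ref{numerical} even implies $\partial_d(a)+\partial_{d-1}(b)\geq\partial_d(a+b)$. The extremal choice allows us to do without this stronger inequality.

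\begin{definition}
A form $l\in R_1$ is \emph{exceptional} for $(R,d)$ if it violates \eqref{green}. Since $(R/lR)_d=R_d/lR_{d-1}$, this means that
\[
\dim lR_{d-1}<\partial_d(\dim R_d).
\]
\end{definition}

\begin{lemma}\label{numerical}
Let $d\geq 2$ and $a,b\geq 0$ be integers. If $\partial_d(a+b)>b$, then $\partial_d(a)+\partial_{d-1}(b)>b$.
\end{lemma}

\begin{proof}
We first note that $\partial_d$ is non-decreasing. Let $c<c'$ have coefficients $k_j$ and $k'_j$, and let $i$ be the largest index where these differ, so that $k_i<k_i'$. Then $\partial_d(c)\leq\partial_d(c')$, because
\[
\sum_{j=1}^{i}\binom{k_j-1}{j-1}\leq\sum_{j=1}^{i}\binom{k_i-i+j-1}{j-1}\leq\binom{k_i}{i-1}\leq\binom{k'_i-1}{i-1}.
\]

Next, for any integers $m_d>\dots>m_2\geq 0$ and $c\geq 0$ we have
\begin{equation}\label{threshold}
c>\sum_{j=2}^d\binom{m_j}{j}\quad\Longleftrightarrow\quad\partial_d(c)>\sum_{j=2}^d\binom{m_j-1}{j-1}.
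\end{equation}
Indeed, call the two sums $M$ and $N$. In both, the non-zero terms are those with $m_j\geq j$, say those with $j\geq\delta$, where $2\leq\delta\leq d+1$. The Macaulay representation of $M$ is $\sum_{j=\delta}^d\binom{m_j}{j}$, and that of $M+1$ has the additional term $\binom{\delta-1}{\delta-1}$. Hence $\partial_d(M)=N$ and $\partial_d(M+1)=N+1$, and \eqref{threshold} follows by monotonicity.

Now write the $(d-1)$-th Macaulay representation of $b$ as $\sum_{j=2}^d\binom{m_j}{j-1}$. Since $\partial_d(a+b)>b$, applying \eqref{threshold} to the integers $m_j+1$ gives $a+b>\sum_{j=2}^d\binom{m_j+1}{j}$. By Pascal's rule this says that $a>\sum_{j=2}^d\binom{m_j}{j}$. A second application of \eqref{threshold} gives
\[
\partial_d(a)>\sum_{j=2}^d\binom{m_j-1}{j-1}=b_{\langle d-1\rangle}=b-\partial_{d-1}(b).\qedhere
\]
\end{proof}

We now prove the Hyperplane Restriction Theorem, together with a bound on the number of subspaces.

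\begin{theorem}\label{main}
Let $R$ be a standard graded algebra over a field $K$ and let $d\geq 1$. The exceptional forms for $(R,d)$ are contained in a union of at most $\dim R_d$ proper linear subspaces of $R_1$.
\end{theorem}

\begin{proof}
We use induction on $c=\dim R_d$, for all $R$ and $d$ simultaneously. If there are no exceptional forms, as happens when $c=0$, we take the empty union. Otherwise choose an exceptional form $x$ for which $b=\dim xR_{d-1}$ is as large as possible. Thus $b<\partial_d(c)\leq c$.

If $b=0$, every exceptional form lies in the subspace $\{l\in R_1 : lR_{d-1}=0\}$, which is proper because $R_1R_{d-1}=R_d\neq 0$.

Suppose that $b>0$. Then $d\geq 2$, since $\partial_1(c)\leq 1$. Consider the standard graded algebras
\[
R'=R/xR\qquad\text{and}\qquad R''=R/(0:x).
\]
Multiplication by $x$ identifies $R''_{d-1}$ with $xR_{d-1}$. Hence $\dim R'_d=c-b$ and $\dim R''_{d-1}=b$, and both numbers are smaller than $c$. For any $l\in R_1$, the projection $lR_{d-1}\to lR'_{d-1}$ is surjective, and its kernel contains $xlR_{d-2}\cong lR''_{d-2}$. Therefore
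\[
\dim lR_{d-1}\geq\dim lR'_{d-1}+\dim lR''_{d-2}.
\]
If the images of $l$ are exceptional neither for $(R',d)$ nor for $(R'',d-1)$, this inequality and Lemma \ref{numerical} give
\[
\dim lR_{d-1}\geq\partial_d(c-b)+\partial_{d-1}(b)>b,
\]
and so $l$ is not exceptional for $(R,d)$, by the maximality of $b$.

By induction, the exceptional forms for $(R',d)$ lie in at most $c-b$ proper subspaces of $R'_1$, and those for $(R'',d-1)$ lie in at most $b$ proper subspaces of $R''_1$. The preimages of these subspaces under the surjections $R_1\to R'_1$ and $R_1\to R''_1$ are at most $c$ proper subspaces of $R_1$, and they contain every exceptional form for $(R,d)$.
\end{proof}

\begin{remark}\label{fields}
A vector space over an infinite field is not a finite union of proper subspaces, so Theorem \ref{main} contains Green's theorem. Over $\mathbb F_q$, a union of at most $q$ proper subspaces of a space of dimension $n\geq 1$ has at most $1+q(q^{n-1}-1)<q^n$ elements. Thus some linear form satisfies \eqref{green} whenever $|K|\geq\dim R_d$.
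\end{remark}

Neither the number of subspaces nor this condition on $|K|$ can be improved in general.

\begin{example}
Let $2\leq c\leq d$ and let $R=K[X,Y]/(l_1\cdots l_c)$, where the $l_i$ are pairwise non-proportional linear forms. Then $\dim R_d=c$ and $c_{\langle d\rangle}=0$, whereas $\dim(R/l_iR)_d=1$. So each $l_i$ is exceptional, and since $\dim R_1=2$, no proper subspace contains two of them. If $K=\mathbb F_q$ and $c=q+1$, every linear form is exceptional.
\end{example}

The theorem can be iterated.

\begin{corollary}\label{iterate}
Let $\sum_{j=1}^d\binom{k_j}{j}$ be the Macaulay representation of $c=\dim R_d$. Let $V$ be a subset of $R_1$ that is not contained in any union of at most $c$ proper subspaces. Then for every $p\geq 0$ there are $l_1,\dots,l_p\in V$ such that
\[
\dim\big(R/(l_1,\dots,l_p)\big)_d\leq\sum_{j=1}^d\binom{k_j-p}{j}.
\]
\end{corollary}

\begin{proof}
Call the right hand side $c_p$. Deleting its zero terms leaves a Macaulay representation, so $(c_p)_{\langle d\rangle}=c_{p+1}$. The function $(-)_{\langle d\rangle}$ is non-decreasing: in the notation of the first paragraph of the proof of Lemma \ref{numerical}, one has $\sum_{j=1}^i\binom{k_j-1}{j}\leq\binom{k_i}{i}\leq\binom{k_i'-1}{i}$.

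The case $p=0$ is clear. Given $l_1,\dots,l_p$, apply Theorem \ref{main} to $S=R/(l_1,\dots,l_p)$ and pull the resulting subspaces back to $R_1$. There are at most $c$ of them, so some $l_{p+1}\in V$ avoids them all. Then $\dim(S/l_{p+1}S)_d\leq(\dim S_d)_{\langle d\rangle}\leq c_{p+1}$.
\end{proof}

So far the degree has been fixed, as it is in the proof in \cite{Ca2}. A standard argument with associated primes makes the subspaces independent of it.

\begin{theorem}\label{alldegrees}
Let $R$ be a standard graded algebra over a field $K$. There are finitely many proper linear subspaces of $R_1$ such that every linear form outside their union satisfies \eqref{green} for all $d\geq 1$.
\end{theorem}

\begin{proof}
By Remark \ref{fields}, in each degree $d\geq 1$ the algebra $R\otimes_KK(t)$ has a form that is not exceptional. As it has the same Hilbert function as $R$, we get Macaulay's inequality $\dim R_{d-1}\geq\partial_d(\dim R_d)$.

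Let $\mm$ be the ideal generated by $R_1$ and let $H=\bigcup_i(0:\mm^i)$. This homogeneous ideal has finite dimension over $K$, so there is $e$ with $H_{d-1}=0$ for all $d>e$. Let $P_1,\dots,P_s$ be the associated primes of the module $R/H$. None of them is $\mm$, so each $P_i\cap R_1$ is a proper subspace of $R_1$. A form $l$ outside these subspaces is a non-zerodivisor on $R/H$, whence $(0:l)\subseteq H$. For $d>e$ it therefore satisfies $\dim lR_{d-1}=\dim R_{d-1}\geq\partial_d(\dim R_d)$, which is \eqref{green}. It remains to add the subspaces given by Theorem \ref{main} for $1\leq d\leq e$.
\end{proof}

\section{An Application to the Eakin-Sathaye Theorem}

We apply Corollary \ref{iterate} to the fiber cone of an ideal, as is done with Green's theorem in \cite{Ca1}. For $V=I$ and an infinite residue field, the next statement is due to Eakin and Sathaye \cite{ES}.

\begin{theorem}\label{reduction}
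Let $(A,\nn)$ be a local ring with residue field $K$, let $I$ be a finitely generated ideal, and let $d$ and $p$ be positive integers. Suppose that the minimal number of generators $c$ of $I^d$ is less than $\binom{d+p}{d}$. Let $V$ be a subset of $I$ whose image in $I/\nn I$ is not contained in any union of at most $c$ proper subspaces. Then there are $h_1,\dots,h_p\in V$ with
\[
I^d=(h_1,\dots,h_p)I^{d-1}.
\]
In particular, one can take $V=I$ whenever $|K|\geq c$.
\end{theorem}

\begin{proof}
The algebra $R=\bigoplus_{i\geq 0}I^i/\nn I^i$ is standard graded and $\dim R_d=c$. The Macaulay coefficients of $c$ satisfy $k_d<d+p$, hence $k_j-p<j$ for every $j$. By Corollary \ref{iterate} there are $h_1,\dots,h_p\in V$ whose images $l_1,\dots,l_p\in R_1$ satisfy $(R/(l_1,\dots,l_p))_d=0$. This means that $I^d=(h_1,\dots,h_p)I^{d-1}+\nn I^d$, and Nakayama's lemma applies. The last assertion follows from Remark \ref{fields}.
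\end{proof}

\begin{example}
Suppose that $K$ is infinite and that $I=I_1^{b_1}\cdots I_s^{b_s}$, where each $I_i$ is finitely generated and each $b_i!$ is non-zero in $K$. Let $V$ consist of the products $a_1^{b_1}\cdots a_s^{b_s}$ with $a_i\in I_i$. Writing each $a_i$ in terms of generators of $I_i$ exhibits the image of $V$ in $I/\nn I$ as the image of a polynomial map defined on some $K^N$. It is therefore irreducible in the Zariski topology, and it spans $I/\nn I$ by polarization. Consequently it lies in no finite union of proper subspaces, and the $h_j$ in Theorem \ref{reduction} can be chosen to be such products. When all $b_i=1$ this is a theorem of O'Carroll \cite{O}; for arbitrary exponents in characteristic zero it is one of the variations proved in \cite{Ca2}.
\end{example}

\end{document}
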